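\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}
\title{The Optimal Rate Loss of Multiple Descriptions with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source is sent in $M$ rounds of $K$ packets, each of rate $R$, and after every round the encoder learns which packets arrived. The rate loss is the largest gap, over all erasure patterns, between the received rate and the rate-distortion function. {\O}stergaard, Erez and Zamir showed for a Gaussian and an exponential source that the loss vanishes as $M\to\infty$ with $MKR$ fixed. Their scheme has a loss of order $1/M$.

We show that for a general source the optimal loss vanishes if and only if the source is successively refinable. For the two examples it has order $1/M^2$, and we find the sharp constants: it is asymptotic to $K(K-1)R^2$ nats for the Gaussian source, and to one quarter of this for the exponential source. For the Gaussian source we also treat every fixed packet rate. Below $R^*=\frac12\log\frac{K}{K-1}$ the optimal loss converges to $-KR-\frac12\log(1-K(1-e^{-2R}))$. At $R^*$ it grows like $\frac12\log\log M$, and above $R^*$ like $\frac{R-R^*}{2R^*}\log M$.
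\end{abstract}

\section{Introduction}

An encoder that compresses a source for a packet network seldom knows which packets will get through. If all packets leave at once, it faces the multiple description (MD) problem \cite{EGC}, in which the rate-distortion function (RDF) is generally out of reach. Even two descriptions of a Gaussian source cannot be optimal both separately and together \cite{Oz}. For most other sources the tradeoff is unknown; see \cite{BCL} for recent progress. If instead every packet is acknowledged before the next one leaves, the problem becomes successive refinement, and many sources suffer no loss at all \cite{EC,Rim}.

{\O}stergaard, Erez and Zamir \cite{OEZ} introduced a model between these extremes. There are $M$ rounds of $K$ packets of rate $R$, with one acknowledgement per round. They posed the problem of finding codes whose received rate approaches the RDF as $M\to\infty$. They solved it for a Gaussian source under mean-squared error (MSE) and for an exponential source under one-sided error \cite[Theorem~8]{OEZ}, and gave evidence that other sources behave in the same way. Their packets are conditionally independent encodings of the current estimation error. When every packet arrives, the recursions in \cite[Section~III]{OEZ} give a rate loss of
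\begin{equation}\label{eq:old}
M\Big[KR-\frac1c\log\big(1+K(e^{cR}-1)\big)\Big]\sim \frac c2MK(K-1)R^2\qquad(R\to0),
\end{equation}
with $c=2$ for the Gaussian and $c=1$ for the exponential source. We know of no later improvement, and of no converse for this model.

In this paper we study the least loss $L_M(K,R)$ that any code can guarantee for all erasure patterns. For a general source and a fixed total rate, it converges to the loss of successive refinement (Theorem~\ref{th:general}). The problem of \cite{OEZ} thus has a solution exactly for the successively refinable sources. For the two examples we prove that, as $R\to0$ and $M\to\infty$,
\[
L_M(K,R)\sim\begin{cases}K(K-1)R^2,&\text{Gaussian source (Theorem~\ref{th:gauss})},\\
\frac14K(K-1)R^2,&\text{exponential source (Theorem~\ref{th:exp})}.\end{cases}
\]
This improves \eqref{eq:old} by factors of $M$ and $2M$, and nothing more can be gained. For the Gaussian source we also find the behavior of $L_M(K,R)$ as $M\to\infty$ at every fixed $R$. Below a critical packet rate the loss stays bounded however long the transmission lasts, and we obtain its limit exactly.

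\subsection{Wasted and postponed information}
A received packet can fall short of the RDF for two reasons. It may repeat what other received packets contain, in which case the rate is wasted for good. Or it may carry fine detail while coarser information is still missing, in which case its benefit is only postponed. Independent encodings waste a little in each round, which explains the factor $M$ in \eqref{eq:old}. Below the critical rate our codes only postpone. For the converse, we observe that a good code must have a stretch of rounds with almost no waste, and we bound how much it must postpone there.

Several ingredients are known. Time sharing and independent auxiliary variables are the classical tools for MD coding without excess rate \cite{EGC,Ahl}. Layered codes have been combined with retransmissions in media streaming \cite{Chou,PMV}, and block feedback was studied for in-order delivery in \cite{JKW}. The select-max estimator comes from \cite{OEZ,EOZ}. Our converses use Ozarow's device of adding noise to the source \cite{Oz}; see \cite{WV} for $K$ descriptions, and \cite{TCD} for its use on top of an earlier layer. What we add is the packet schedule and its analysis, the iteration of the converse over rounds, and the entropy inequality and code for the exponential source.

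\subsection{Notation and definitions}
Logarithms are natural. The source $X^n$ is i.i.d., and $d\ge0$ is a single-letter distortion measure. We write $R_X(D)$ for the RDF and $D_X(r)$ for the distortion-rate function. We assume that $D_X(0)=\min_y\E d(X,y)<\infty$ and that $D_X$ is continuous and strictly decreasing on $[0,MKR]$, so that $R_X$ is its inverse there.

The exponential law with mean $1/\lambda$ is $\Exp(\lambda)$. The \emph{exponential source} is $X\sim\Exp(1)$ with $d(x,y)=x-y$ for $y\le x$ and $d(x,y)=\infty$ otherwise. It has $D_X(r)=e^{-r}$ \cite{Ver}. We use the following fact \cite{Ver}, which is easily checked with Laplace transforms.
\begin{itemize}
\item[(E)] If $X\sim\Exp(\lambda)$, and an independent $Z$ is $0$ with probability $\theta$ and $\Exp(\theta\lambda)$ otherwise, then $X+Z\sim\Exp(\theta\lambda)$.
\end{itemize}

Unless stated otherwise, $K\ge2$ is fixed. Put $p=1-1/K$, and let $G$ be geometric with $\Pr(G=g)=p^{g-1}/K$ for $g\ge1$. Then $\E G=K$ and $\var G=K(K-1)$. For $c>0$ and $pe^{cR}<1$ define
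\begin{equation}\label{eq:ell}
\ell_c(K,R)\triangleq\frac1c\log\E e^{cR(G-K)}=-KR-\frac1c\log\big(1-K(1-e^{-cR})\big).
\end{equation}
This is positive, and equals $\frac c2K(K-1)R^2+O(R^3)$ as $R\to0$.

\subsection{Encoding and decoding policies}
A \emph{pattern} $\pi=(\mathcal I_1,\dots,\mathcal I_i)$, $0\le i\le M$, lists the subsets of $\{1,\dots,K\}$ received in the first $i$ rounds. Its received rate is $\bar R(\pi)=R\sum_m|\mathcal I_m|$. Both ends share randomness $\Theta$ that is independent of $X^n$. Let $S_\pi$ consist of $\Theta$ and the packets received under $\pi$.

A \emph{policy} has a block length $n$. After each pattern $\pi$ with $i<M$ it sends discrete packets $B_1,\dots,B_K$, which are functions of $(X^n,\Theta,\pi)$ with
\begin{equation}\label{eq:rate}
H(B_j|S_\pi)\le nR .
\end{equation}
Prefix-free packets of expected length at most $nR$ nats satisfy \eqref{eq:rate}. Conversely, entropy coding costs at most one extra bit per packet. For each $\pi$ the decoder forms $\hat X^n$ from $S_\pi$, with expected per-letter distortion $\bar D(\pi)$. We may assume $\bar D(\pi)\le D_X(0)$.

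\begin{definition}
The \emph{rate loss} of a policy is $L=\max_\pi[\bar R(\pi)-R_X(\bar D(\pi))]$. Its infimum over all policies and block lengths is $L_M(K,R)$.
\end{definition}

The maximum includes all intermediate rounds, and nothing is assumed about the frequencies of the erasures. A policy with $K=1$ amounts to an \emph{embedded code} with $M$ layers. We put
\[
L_{\rm sr}(T)\triangleq\sup_m L_m(1,T/m),
\]
and call the source \emph{successively refinable up to rate $T$} if $L_{\rm sr}(T)=0$. Examples are the Gaussian source under MSE, the Laplacian source under absolute error, finite sources under Hamming distortion \cite{EC}, and the exponential source \cite{OEZ}.

Finally, the \emph{waste} of a pattern is $w(\pi)\triangleq\bar R(\pi)-\frac1nI(X^n;S_\pi)$. It is zero for the empty pattern, and by \eqref{eq:rate} it cannot decrease when a pattern is extended. The rate-distortion converse gives $w(\pi)\le L$.

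\subsection{Paper Organization}
Section~II derives inequalities that any policy obeys in a single round. Section~III constructs codes for multiple rounds. Section~IV combines the two and determines the optimal loss. Section~V concludes, and two longer proofs for the exponential source are in the appendix.

\section{Single Round of Descriptions}

Fix a policy with loss $L$. Let $\pi j$ be the pattern $\pi$ followed by a round in which only packet $j$ arrives, and let $\pi*$ be $\pi$ followed by a round in which all packets arrive. For a function $f$ of the pattern, put
\[
\nabla f(\pi)\triangleq\sum_{j=1}^Kf(\pi j)-(K-1)f(\pi)-f(\pi*).
\]

\subsection{General Sources and Additive Noise}
Let $X$ be real, and let $W^n=X^n+Z^n$, where $Z^n$ is i.i.d.\ and independent of $(X^n,\Theta)$. Assume that $h(X)$ and $h(W)$ are finite. Write $h_X(\pi)=\frac1nh(X^n|S_\pi)$ and $h_W(\pi)=\frac1nh(W^n|S_\pi)$.

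\begin{lemma}[Ozarow's inequality for one round]\label{lem:one}
We have $\nabla h_X(\pi)\le0$ and $\nabla h_W(\pi)\ge-[w(\pi*)-w(\pi)]$.
\end{lemma}
\begin{IEEEproof}
Let $C(V)=\sum_jH(B_j|V)-H(B_1^K|V)\ge0$. Then
\[
n\nabla h_W(\pi)=I(W^n;B_1^K|S_\pi)-\sum_jI(W^n;B_j|S_\pi)=C(S_\pi,W^n)-C(S_\pi).
\]
The packets are determined by $(S_\pi,X^n)$, so the same identity gives $n\nabla h_X(\pi)=-C(S_\pi)$. For the same reason,
\[
C(S_\pi)\le nKR-I(X^n;B_1^K|S_\pi)=n[w(\pi*)-w(\pi)].
\]
Both claims follow.
\end{IEEEproof}

\subsection{MSE Distortion}
Let $X$ have finite variance $\sigma^2$ and finite differential entropy. Put $\Delta=\frac12\log(2\pi e\sigma^2)-h(X)$, which is zero for a Gaussian source. Recall Shannon's bounds
\begin{equation}\label{eq:slb}
\tfrac12\log(\sigma^2/D)-\Delta\le R_X(D)\le\tfrac12\log(\sigma^2/D),\qquad D\le\sigma^2 .
\end{equation}

\begin{lemma}[Gaussian noise]\label{lem:mse}
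Let $Z\sim\mathcal N(0,1/\gamma)$. For every pattern,
\[
\tfrac12\log\big(1+\gamma\sigma^2e^{-2(\bar R(\pi)+\Delta)}\big)\le h_W(\pi)-h(Z)\le\tfrac12\log\big(1+\gamma\sigma^2e^{-2(\bar R(\pi)-L)}\big).
\]
\end{lemma}
\begin{IEEEproof}
The conditional entropy power inequality \cite[Ch.~2]{EK} states that $e^{2h_W(\pi)}\ge e^{2h_X(\pi)}+e^{2h(Z)}$. Since $h_X(\pi)\ge h(X)-\bar R(\pi)$, this gives the lower bound. The vector $W^n-\hat X^n$ has power $\bar D(\pi)+1/\gamma$, and $\bar D(\pi)\le\sigma^2e^{-2(\bar R(\pi)-L)}$ by \eqref{eq:slb}. The Gaussian maximum-entropy property gives the upper bound.
\end{IEEEproof}

\subsection{Exponential Source Under One-Sided Error}
Here we need a replacement for the entropy power inequality. Fix $0<\epsilon<1/2$ and $\theta=\epsilon^2/10$. For $u\in\mathbb R$, let $Z$ be the noise in (E) with $\lambda=e^u$, and define
\begin{equation}\label{eq:Phi}
\Phi_\pi(u)\triangleq\frac1\theta\big[h_W(\pi)-1+\log\theta+u\big]-\big[h_X(\pi)-1+u\big].
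\end{equation}
By (E), this vanishes if, given $S_\pi$, the source is a shifted i.i.d.\ $\Exp(e^u)$ vector. The next lemma measures how far it must be from vanishing at several values of $u$ at once.

\begin{lemma}[Exponential noise]\label{lem:expconv}
For every pattern, $\Phi_\pi(\bar R(\pi))\le e^L-1$. Moreover, if $U$ takes finitely many values in an interval of length $\delta$, then
\begin{equation}\label{eq:curv}
\E\Phi_\pi(U)\ge\tfrac14(1-2\epsilon)^2e^{-\delta}\var U .
\end{equation}
In particular, $\Phi_\pi\ge0$.
\end{lemma}
\begin{IEEEproof}
The vector $W^n-\hat X^n$ is nonnegative, with average mean $\bar D(\pi)+(1-\theta)/(\theta e^u)$. By the maximum-entropy property of the exponential law, the first bracket in \eqref{eq:Phi} is at most
\[
\log\big(1-\theta+\theta e^u\bar D(\pi)\big)\le\theta\big(e^u\bar D(\pi)-1\big).
\]
At $u=\bar R(\pi)$ we have $e^u\bar D(\pi)\le e^L$, and the second bracket equals $w(\pi)\ge0$. This proves the first claim. For \eqref{eq:curv}, see Appendix~\ref{app:conv}.
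\end{IEEEproof}

\section{Multiple Rounds of Descriptions}

\subsection{The Packet Schedule}
We use $N=K^M$ \emph{lanes}, indexed by $\omega\in\{1,\dots,K\}^M$. Each lane holds messages $C_{1,\omega},\dots,C_{MK,\omega}$, one per layer. They are functions of $(X^n,\Theta)$ with
\begin{equation}\label{eq:lane}
H(C_{l,\omega}|C_{1,\omega},\dots,C_{l-1,\omega},\Theta)\le nR/N .
\end{equation}
A lane has \emph{level} $\Lambda(\omega)=lR$ when its first $l$ messages have been delivered. Let $\bar R$ be the rate received before round $i$. The schedule is the following rule.
\begin{quote}
In round $i$, packet $j$ carries the messages that raise every lane with $\omega_i=j$ to level $\bar R+KR$.
\end{quote}
We regard $\Lambda$ as a random variable by drawing $\omega$ uniformly, and call $\xi=(\bar R-\Lambda)/R$ the \emph{lag}.

\begin{lemma}[Distribution of the lag]\label{lem:lag}
The packets satisfy \eqref{eq:rate}. After any pattern, $\E\xi=0$, $\xi\ge-K$, and
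\begin{equation}\label{eq:cx}
\E\varphi(\xi)\le\E\varphi(G-K)\quad\text{for every convex }\varphi .
\end{equation}
In particular, $\var\Lambda\le K(K-1)R^2$.
\end{lemma}
\begin{IEEEproof}
Initially $\xi=0$, and \eqref{eq:cx} is Jensen's inequality. Suppose the claims hold before round $i$. At that time $\Lambda$ depends only on $\omega_1,\dots,\omega_{i-1}$. By \eqref{eq:lane}, each packet therefore has conditional entropy at most $\frac nK\E[\bar R+KR-\Lambda]=nR$.

If no packet arrives, nothing changes. If $k\ge1$ packets arrive, the new lag $\xi'$ is $k-K$ with probability $k/K$ and $\xi+k$ otherwise, the choice being independent of $\xi$. Hence $\E\xi'=0$, $\xi'\ge-K$, and
\begin{equation}\label{eq:step}
\E\varphi(\xi')\le\tfrac kK\varphi(k-K)+\big(1-\tfrac kK\big)\E\varphi(G+k-K).
\end{equation}
Now $\Pr(G=g+k)=p^k\Pr(G=g)\ge(1-k/K)\Pr(G=g)$. So the law of $G$ is a mixture of the law of $G+k$, with weight $1-k/K$, and of another law, with weight $k/K$. Comparing means shows that the latter has mean $k$. By Jensen's inequality, the right side of \eqref{eq:step} is at most $\E\varphi(G-K)$.
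\end{IEEEproof}

\subsection{Successively Refinable Sources}
The simplest way to fill the lanes is to cut the source into $N$ blocks and to let each lane hold an embedded code for its own block. We call this the \emph{time-sharing policy}.

\begin{theorem}[A loss that does not accumulate]\label{th:ach}
Let the source be successively refinable up to rate $T=MKR$. Suppose that $D_X(r)$ is a concave function of $e^{-cr}$ on $[0,T]$, as is the case when $D_X''\le c|D_X'|$. If $pe^{cR}<1$, then $L_M(K,R)\le\ell_c(K,R)$.
\end{theorem}
\begin{IEEEproof}
Up to an arbitrarily small error, the time-sharing policy has distortion $\E D_X(\Lambda)$. By concavity this is at most $D_X(r)$, where
\[
r=-\tfrac1c\log\E e^{-c\Lambda}=\bar R-\tfrac1c\log\E e^{cR\xi}\ge\bar R-\ell_c(K,R).
\]
The last step uses \eqref{eq:cx} and \eqref{eq:ell}.
\end{IEEEproof}

The theorem applies for every $M$ to the Gaussian source with $c=2$. It applies with $c=1$ to the exponential source, and to the Laplacian source under absolute error, which was studied by simulation in \cite{OEZ}. Note also that a round without erasures brings all lanes to the same level, so it removes all of the earlier loss.

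\subsection{MSE Distortion at Large Packet Rates}
Put $R^*=\frac12\log\frac K{K-1}$ and $\zeta=pe^{2R}=e^{2(R-R^*)}$. For $R\ge R^*$ the few lanes with a very large lag dominate the distortion. We protect them by repetition.

\begin{lemma}[Repetition of overdue layers]\label{lem:high}
Let $X$ have finite variance and finite differential entropy, and consider MSE. If $R<R^*$, then $L_M(K,R)\le\ell_2(K,R)+\Delta$. If $R\ge R^*$ is fixed and $J=\lceil\log M/(2R^*)\rceil$, then
\[
L_M(K,R)\le\frac12\log\sum_{m=0}^J\zeta^m+O(1)\qquad(M\to\infty).
\]
\end{lemma}
\begin{IEEEproof}
Among random vectors of a given power, the white Gaussian one has the largest RDF. Repeated quantization of the residual therefore gives embedded codes whose distortion at level $r$ is at most $\sigma^2e^{-2r}$, up to an arbitrarily small error. The first claim follows from \eqref{eq:cx} and \eqref{eq:slb}.

For the second, run the time-sharing policy at rate $R'=R/(1+Kp^J)$. For each lane with $\xi>J$, append its next $\xi-J$ messages to \emph{all} $K$ packets. The schedule itself, and thus $\xi$, ignores these extra deliveries. By \eqref{eq:cx} the added rate is at most $R'\E(G-K-J)^+\le R'Kp^J$, so \eqref{eq:rate} holds. The true lag of a lane is now always at most $\min(\xi,J+K)$.

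Let $\varphi(x)=e^{2R'x}$ for $x\le J+K$, continued by its tangent line. This is a convex majorant of $e^{2R'\min(x,J+K)}$. By \eqref{eq:slb} and \eqref{eq:cx},
\[
L_M(K,R)\le MK(R-R')+\Delta+\tfrac12\log\E\varphi(G-K).
\]
The first term is at most $K^2R$, because $p^J\le1/M$. Finally,
\[
\E\varphi(G-K)\le\sum_{g=1}^{J+2K}p^{g-1}e^{2Rg}+p^{J+2K}e^{2R(J+K)}(1+2RK)=O\Big(\sum_{m=0}^J\zeta^m\Big),
\]
which proves the lemma.
\end{IEEEproof}

\subsection{Exponential Source Under One-Sided Error}
For the exponential source, Theorem~\ref{th:ach} gives about $\frac12K(K-1)R^2$. This can be halved. We let every lane describe the whole block and combine the lanes by taking a maximum. In contrast to \cite{OEZ}, the variables that enter the maximum are mutually independent, and not independent given the source.

\begin{lemma}[Select-max decoding of independent variables]\label{lem:expach}
For the exponential source,
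\[
\sup_ML_M(K,R)\le\tfrac14K(K-1)R^2+O(R^{9/4})\qquad(R\to0).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\section{Optimal Multiple Descriptions with Feedback}

\subsection{General Sources}
\begin{theorem}[Limit of many rounds]\label{th:general}
For a fixed total rate $T$, and uniformly in $K$,
\[
\lim_{M\to\infty}L_M\big(K,T/(MK)\big)=L_{\rm sr}(T).
\]
In particular, the loss vanishes if and only if the source is successively refinable up to rate $T$.
\end{theorem}
\begin{IEEEproof}
Merging the layers of an $m'$-layer code in groups of $\lfloor m'/m\rfloor$ shows that $L_m(1,T/m)\le L_{m'}(1,T/m')+Tm/m'$ for $m'\ge m$. Hence $L_m(1,T/m)\to L_{\rm sr}(T)$. Along the pattern without erasures, any policy is an embedded code with $M$ layers of rate $T/M$. So $L_M(K,T/(MK))\ge L_M(1,T/M)$, which gives the lower bound.

For the upper bound, fix $0<\delta<T$. Use the time-sharing policy with an embedded code of loss at most $L'=L_{\rm sr}(T)+\delta$. Patterns with $\bar R\le L'+2\delta$ lose at most $L'+2\delta$. For the others, Chebyshev's inequality and $\var\Lambda\le(T/M)^2$ give
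\[
\bar D\le\E D_X\big((\Lambda-L')^+\big)\le D_X(\bar R-L'-\delta)+D_X(0)\Big(\frac T{M\delta}\Big)^2 .
\]
The function $D_X(r-\delta)-D_X(r)$ has a positive minimum on $[\delta,T]$. Thus $\bar D\le D_X(\bar R-L'-2\delta)$ once $M$ exceeds a bound that does not depend on $K$ or on the pattern. The loss is then at most $L_{\rm sr}(T)+3\delta$.
\end{IEEEproof}

For finer lower bounds we iterate Lemma~\ref{lem:one}. Given a pattern $\pi_0$, let $\pi_m$ be its random extension by $m$ rounds, in each of which one independently and uniformly chosen packet arrives.

\begin{lemma}[A stretch of rounds with little waste]\label{lem:window}
Consider a policy with loss $L$. Let $1\le J\le M$ and $\eta=L/\lfloor M/J\rfloor$. There is a pattern $\pi_0$ of at most $M-J$ rounds with the following property. If $a>0$ and $\nabla f(\pi)\ge-a[w(\pi*)-w(\pi)]$ for all $\pi$, then for $1\le m\le J$,
\begin{equation}\label{eq:window}
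\E f(\pi_m)\ge p^mf(\pi_0)+\sum_{g=1}^m\Pr(G=g)\,\E f(\pi_{m-g}*)-a\eta .
\end{equation}
\end{lemma}
\begin{IEEEproof}
There is a pattern $\pi_0$ of at most $M-J$ rounds such that no extension by at most $J$ rounds raises the waste by more than $\eta$. Otherwise, $\lfloor M/J\rfloor$ successive extensions of the empty pattern would give a waste above $L$.

For $m<J$ we then have $w(\pi_m*)-w(\pi_m)\le w(\pi_m*)-w(\pi_0)\le\eta$. Therefore
\[
\E f(\pi_{m+1})\ge p\,\E f(\pi_m)+\tfrac1K\big[\E f(\pi_m*)-a\eta\big].
\]
Iterating gives \eqref{eq:window}.
\end{IEEEproof}

The geometric law that bounds the lag of our schedule in \eqref{eq:cx} thus appears in the converse as well.

\subsection{Gaussian Source and MSE}
\begin{theorem}[Optimal loss for a Gaussian source]\label{th:gauss}
For a Gaussian source under MSE, the following hold as $M\to\infty$.
\begin{enumerate}
\item If $R<R^*$, then $L_M(K,R)\le\ell_2(K,R)$ and $L_M(K,R)/\ell_2(K,R)\to1$. The convergence is uniform over $0<R\le R_0$, for any $R_0<R^*$.
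\item If $R=R^*$, then $L_M(K,R)=\frac12\log\log M+O(1)$.
\item If $R>R^*$, then $L_M(K,R)=\frac{R-R^*}{2R^*}\log M+O(\log\log M)$.
\end{enumerate}
Parts 2 and 3 hold for every source with finite variance and finite differential entropy. For each such source, the loss is bounded in $M$ if and only if $R<R^*$.
\end{theorem}
\begin{IEEEproof}
The upper bounds are Theorem~\ref{th:ach} and Lemma~\ref{lem:high}. For the lower bounds, fix $J\le M$ and $s>0$. Let $V=e^{2R(G-K)}$ if $G\le J$, and $V=e^{2RJ}$ otherwise. By Lemma~\ref{lem:one}, we may apply \eqref{eq:window} with $f=h_W-h(Z)$, $a=1$ and $m=J$. Choose the Gaussian noise so that $\gamma\sigma^2e^{-2(\bar R(\pi_0)+JR+\Delta)}=s$. Lemma~\ref{lem:mse} gives
\begin{equation}\label{eq:master}
\log\big(1+se^{2(L+\Delta)}\big)\ge\E\log(1+sV)-2\eta,\qquad\eta=L/\lfloor M/J\rfloor .
\end{equation}
This holds for every policy, and hence for $L=L_M(K,R)$. Also,
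\begin{equation}\label{eq:EV}
\E V=\zeta^J+\frac{e^{-2(K-1)R}}K\sum_{m=0}^{J-1}\zeta^m .
\end{equation}

\emph{Part 1.} Here $\Delta=0$. Take $s\le1$. The second derivative of $x\mapsto\log(1+sx)$ is at least $-s^2$, so
\[
\E\log(1+sV)\ge\log(1+s\E V)-\tfrac12s^2\var V .
\]
The function $v\mapsto\log(1+se^v)$ has slope at least $s/2$ on $v\ge0$. Thus \eqref{eq:master} implies
\[
\log\E V-2L\le s\var V+4\eta/s .
\]
By \eqref{eq:EV}, $\E V=\zeta^J+(1-\zeta^J)e^{2\ell_2}$, and concavity gives $\log\E V\ge2(1-\zeta^J)\ell_2$. On $(0,R_0]$ the ratio $\ell_2/R^2$ is bounded away from zero, and $|\log V|\le2R(J+K)$. So $\var V\le2C\ell_2$ for a constant $C=C(J,K,R_0)$. Using $L\le\ell_2$ in $\eta$, we obtain
\[
\frac{L_M(K,R)}{\ell_2(K,R)}\ge1-e^{-2(R^*-R_0)J}-Cs-\frac2{s\lfloor M/J\rfloor}.
\]
Let $M\to\infty$, then $s\to0$, and then $J\to\infty$.

\emph{Parts 2 and 3.} Take $J=\lfloor(\log M-3\log\log M)/(2R^*)\rfloor$ and $s=e^{-2RJ}$, so that $sV\le1$. We have $\log(1+x)\le x$, and $\log(1+x)\ge x/2$ on $[0,1]$. Hence \eqref{eq:master} and $\E V\ge\zeta^J$ give
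\[
e^{2(L+\Delta)}\ge\tfrac12\E V-2\eta p^{-J}\zeta^J\ge\big(\tfrac12-2\eta p^{-J}\big)\E V .
\]
The upper bound shows that $\eta=O((\log M)^2/M)$, while $p^{-J}\le M/(\log M)^3$. So $L\ge\frac12\log\E V-O(1)$. By \eqref{eq:EV}, this is at least $\frac12\log J-O(1)$ if $R=R^*$, and at least $(R-R^*)J-O(1)$ if $R>R^*$.
\end{IEEEproof}

The uniformity in Part 1 covers the regime of \cite{OEZ}. For a fixed total rate $T=MKR$, the optimal loss is $(1+o(1))(1-1/K)T^2/M^2$. To leading order, the best policy loses over the whole transmission what independent encodings lose in one round.

\subsection{Exponential Source Under One-Sided Error}
\begin{theorem}[Optimal loss for an exponential source]\label{th:exp}
For the exponential source, as $R\to0$ and $M\to\infty$ in any manner,
\[
L_M(K,R)=\big(\tfrac14+o(1)\big)K(K-1)R^2 .
\]
\end{theorem}
\begin{IEEEproof}
The upper bound is Lemma~\ref{lem:expach}. Fix $\epsilon$ as in \eqref{eq:Phi}, and fix integers $1\le Q\le J$. By Lemma~\ref{lem:one}, for every $u$ the function $f(\pi)=\Phi_\pi(u)$ satisfies the hypothesis of Lemma~\ref{lem:window} with $a=1/\theta$. Put $r=\bar R(\pi_0)$ and $\Psi_i(u)=\E\Phi_{\pi_i*}(u)$, and use \eqref{eq:window} with $u=r+mR$. Lemma~\ref{lem:expconv} gives
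\[
e^L-1+\frac\eta\theta\ge\sum_{g=1}^m\Pr(G=g)\,\Psi_{m-g}(r+mR),\qquad1\le m\le J .
\]
Sum over $m$. All terms are nonnegative, so we may keep only those with $g\le Q$ and $i=m-g\le J-Q$. For each such $i$, apply \eqref{eq:curv} to $U=r+(i+G)R$ conditioned on $G\le Q$. The result is
\[
e^L-1+\frac L{\theta\lfloor M/J\rfloor}\ge\frac{J-Q+1}{4J}(1-2\epsilon)^2e^{-QR}R^2\Pr(G\le Q)\var(G\,|\,G\le Q).
\]
This holds for every policy, and hence for $L=L_M(K,R)$. In our limit the left side is $(1+o(1))L$. After taking that limit, let $J\to\infty$, then $Q\to\infty$ and $\epsilon\to0$. Since $\var G=K(K-1)$, the theorem follows.
\end{IEEEproof}

\section{Conclusions}
Multiple descriptions with block feedback approach the RDF exactly when the source is successively refinable. For the two sources of \cite{OEZ} we found the optimal loss at small packet rates, including its constant. For the Gaussian source we found its behavior over many rounds at every packet rate. Below the critical rate, time sharing an embedded code is asymptotically optimal for the Gaussian source. For the exponential source at small rates it loses twice as much as necessary.

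We have not determined $L_M(K,R)$ exactly for finite $M$, its limit for the exponential source at a fixed rate, or the sharp constant for other sources. Our packets are not the independent encodings of \cite{OEZ}, and we do not decide for which sources that particular scheme approaches the RDF.

\appendices
\section{Proof of \eqref{eq:curv} in Lemma~\ref{lem:expconv}}\label{app:conv}

\emph{Reduction to one letter.} Let $f$ be a density on $[0,\infty)$ with finite mean and entropy. Define $\Phi_f(u)$ by \eqref{eq:Phi}, with $h(X)$ and $h(W)$ for $X\sim f$ in place of $h_X(\pi)$ and $h_W(\pi)$. The noise is memoryless, so
\[
h(X^n|S_\pi)=\sum_ih(X_i|S_\pi,X^{i-1}),\qquad h(W^n|S_\pi)\ge\sum_ih(W_i|S_\pi,X^{i-1}).
\]
Thus $\Phi_\pi(u)$ is at least the average of $\Phi_f(u)$ over the conditional densities $f$ of $X_i$ given $(S_\pi,X^{i-1})$. These do not depend on $u$, and almost all of them have finite mean and entropy. It suffices to prove \eqref{eq:curv} for $\Phi_f$.

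\emph{A formula in terms of hazard rates.} Let $F$ and $F_W$ be the distribution functions of $X$ and $W$, and let bars denote their complements. Put $\lambda=e^u$, $z=f/(\lambda\bar F)$ and $\psi(z)=z\log z-z+1$. Direct calculation, using $-\int f\log\bar F=1$, gives
\begin{align*}
\Phi_f(u)&=D\big(f\|\Exp(\lambda)\big)-\tfrac1\theta D\big(f_W\|\Exp(\theta\lambda)\big),\\
D\big(f\|\Exp(\lambda)\big)&=\lambda\int\bar F\,\psi(z)\,dx .
\end{align*}
Let $\Gamma(x)=\Pr(X\le x<W)=F(x)-F_W(x)$ and $\beta=\bar F/\bar F_W$. The definition of the noise gives
\begin{equation}\label{eq:fW}
f_W=\theta f+\theta\lambda\Gamma ,
\end{equation}
so that $f_W/(\theta\lambda\bar F_W)=1-\beta+\beta z$. Where $\bar F=0$ this ratio is $1$ and contributes nothing. Applying the divergence formula also to $f_W$, we get
\[
\Phi_f(u)=\lambda\int\bar F\Big[\psi(z)-\frac1\beta\psi(1-\beta+\beta z)\Big]dx .
\]
As a function of $z$, the bracket and its derivative vanish at $z=1$. Its second derivative is
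\[
\frac{1-\beta}{z(1-\beta+\beta z)}\ge\frac{1-\beta}{z\max(1,z)} .
\]
So the bracket is at least $(1-\beta)\chi(z)$, where $\chi(z)=\psi(z)$ for $z\le1$ and $\chi(z)=z-1-\log z$ for $z\ge1$. Since $1-\beta=\Gamma/\bar F_W\ge\Gamma$,
\begin{equation}\label{eq:chi}
\Phi_f(u)\ge\lambda\int\Gamma\bar F\chi(z)\,dx .
\end{equation}

\emph{A lower bound on $\Gamma$.} Let $A=\{x\ge0:F(x)\le1-\epsilon\}$, and suppose first that $\Phi_f(u)\le1$. As $\chi(1/2)>1/7$, we have $1\le2z+7\chi(z)$ for all $z\ge0$. On $A$ this gives
\[
\epsilon\lambda\Gamma\le\lambda\Gamma\bar F\le2f+7\lambda\Gamma\bar F\chi(z).
\]
By \eqref{eq:chi}, $\lambda\int_A\Gamma\le9/\epsilon$. Integrating \eqref{eq:fW} shows that $F_W\le\theta(1+9/\epsilon)\le\epsilon$ on $A$. Hence $\Gamma\ge(F-\epsilon)^+$ on $A$.

Let $\kappa(s)=1-(1+s)e^{-s}$ for $s\ge0$. This function is increasing, and $\frac12s^2e^{-s}\le\kappa(s)\le1$. The ratio $\chi(z)/z$ equals $\kappa(s)$ at $z=e^s$ and $e^s\kappa(s)$ at $z=e^{-s}$. With $v=\log(f/\bar F)$, it follows from \eqref{eq:chi} that
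\begin{equation}\label{eq:kappa}
\Phi_f(u)\ge\int_Af\,(F-\epsilon)^+\,\kappa(|v-u|)\,dx .
\end{equation}
The weight $f(F-\epsilon)^+$ has integral $\frac12(1-2\epsilon)^2$ over $A$. The right side is therefore below $1$, and \eqref{eq:kappa} holds also when $\Phi_f(u)>1$.

\emph{Averaging over $U$.} Neither the weight nor $v$ depends on $u$. Let $v'$ be the point nearest to $v$ in the interval that contains $U$. Then
\[
\E\kappa(|v-U|)\ge\E\kappa(|v'-U|)\ge\tfrac12e^{-\delta}\var U .
\]
Inserting this in \eqref{eq:kappa} proves \eqref{eq:curv}.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:expach}}\label{app:ach}

All implied constants depend only on $K$.

\emph{Splitting one refinement.} For small $t>0$ put $q=1-e^{-t}$ and $F(y)=1-qe^{-y}$, $y\ge0$. Say that a nonnegative variable has \emph{size} $\alpha$ if its distribution function is $F^\alpha$. Sizes add when we take the maximum of independent variables. Let $Y_\alpha$, $Y'$ and $E\sim\Exp(1)$ be independent, where $Y_\alpha$ and $Y'$ have sizes $\alpha$ and $1-\alpha$. By (E),
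\[
X=\max(Y_\alpha,Y')+e^{-t}E\sim\Exp(1).
\]
Define $\mu(\alpha)=\E Y_\alpha=\int_0^\infty(1-F^\alpha)\,dy$, $\rho=-\log(1-\mu)$ and $\iota(\alpha)=I(X;Y_\alpha)$. Both $\rho$ and $\iota$ equal $0$ at $\alpha=0$ and $t$ at $\alpha=1$. We claim that, for $0\le\alpha\le\alpha'\le1$,
\begin{align}
\mu''(\alpha)&\le-\tfrac12e^{-t}q^2,\label{eq:b1}\\
0\le\iota(\alpha')-\iota(\alpha)&\le qe^{2t}(\alpha'-\alpha),\label{eq:b2}\\
0\le\iota(\alpha)-\rho(\alpha)&=O(t^3).\label{eq:b3}
\end{align}

Inequality \eqref{eq:b1} follows from $\mu''=-\int F^\alpha\log^2F$, $F\ge e^{-t}$ and $-\log F\ge qe^{-y}$. The bound $\iota\ge\rho$ is the rate-distortion bound, because $Y_\alpha\le X$.

For \eqref{eq:b2}, let $\delta=\alpha'-\alpha$. Write the maximum in $X$ as that of independent $V_1,V_2,V_3$ of sizes $\alpha,\delta,1-\alpha'$. By independence,
\[
\iota(\alpha')-\iota(\alpha)=I(X;V_2|V_1)\le I(X;V_2|V_1,V_3)=t-\iota(1-\delta)\le\rho(1)-\rho(1-\delta).
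\]
It remains to note that $\rho'=\mu'/(1-\mu)\le e^t\int(-\log F)\le qe^{2t}$.

For \eqref{eq:b3}, put $H=F^{1-\alpha}$ and $\lambda=e^t$. Given $Y_\alpha=y$, the error $X-y$ has density
\[
f(z|y)=\lambda e^{-\lambda z}\Big[H(y)+\int_0^ze^{\lambda v}H'(y+v)\,dv\Big],\qquad z\ge0 .
\]
Here $H(y)=1-(1-\alpha)te^{-y}+O(t^2)$ and $H'(y)=(1-\alpha)te^{-y}(1+O(t))$. Let $g$ be the density of $\Exp(e^{\alpha t})$. Uniformly in $y$, $z$ and $\alpha$,
\begin{align*}
f(z|y)&=e^{-z}\big[1+t\big((1-\alpha)e^{-y}-1\big)(z-1)+O(t^2(1+z^2))\big],\\
g(z)&=e^{-z}\big[1-t\alpha(z-1)+O(t^2(1+z^2))\big].
\end{align*}
The terms of first order agree at $y=0$, and $g(z)\ge e^{-3z/2}$ for small $t$. Therefore $D(f(\cdot|y)\|g)\le\int(f-g)^2/g$ is $O(t^4)$ at $y=0$ and $O(t^2)$ for $y>0$. As $\Pr(Y_\alpha>0)\le t$, its average is $O(t^3)$. This average equals $\iota-1-\alpha t+e^{\alpha t-\rho}\ge\iota-\rho$, which proves \eqref{eq:b3}.

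\emph{The code.} Let $Q=\lceil R^{-1/4}\rceil$ and $t_0=QR$. Let $\tau$ be uniform on $\{1,\dots,Q\}$ and part of $\Theta$. Cover $[0,MKR]$ by consecutive \emph{frames} with endpoints $0,\tau R,(\tau+Q)R,(\tau+2Q)R,\dots,b_{\rm end}$.

In a frame $[a,b]$ use the construction above with $t=b-a\le t_0$. By \eqref{eq:b2} we can choose $0=\alpha_0<\dots<\alpha_{t/R}=1$ with $\iota(\alpha_l)=lR$. To the $l$th layer of the frame and each lane $\omega$, assign a variable $U_{l,\omega}$ of size $(\alpha_l-\alpha_{l-1})/N$. Take all these variables, over all frames, independent of each other and of $E$. Repeated use of (E) shows that
\[
X=\sum_{[a,b]}e^{-a}\max_{l,\omega}U_{l,\omega}+e^{-b_{\rm end}}E\sim\Exp(1),
\]
where each maximum runs over the variables of its frame. List all the variables layer by layer as $U_1,U_2,\dots$, and put
\[
r_s=I(X;U_s|U^{s-1})=I(X,U^{s-1};U_s).
\]
The $N$ values $r_s$ of one layer sum to $\iota(\alpha_l)-\iota(\alpha_{l-1})=R$.

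We use the strong functional representation lemma \cite[Theorem~1]{LE}. It states that if $A,B$ take values in Polish spaces and $I=I(A;B)<\infty$, then $B$ can be represented as a function of $A$ and a variable $\Theta'$ independent of $A$, with $H(B|\Theta')\le I+\log_2(I+1)+4$ in bits. Apply it successively to blocks of length $n'$, with $A$ a block of $(X,U^{s-1})$ and $B$ a block of $U_s$. This produces the exact joint law. It also gives messages of entropy at most $n'r_s+O(\log n')$ given $\Theta$, and the block of $U_s$ can be recovered from its own message and $\Theta$ alone.

Encode $N$ such source blocks, using the $N$ cyclic orders of the lanes, and let $n=Nn'$. The combined message for each layer and lane then has rate at most $R/N+o(1)$. The $o(1)$ term is absorbed by designing the code for a rate arbitrarily close to $R$ from below. So \eqref{eq:lane} holds, and we apply the schedule of Lemma~\ref{lem:lag}. In each frame the decoder takes the largest delivered variable, or $0$ if there is none, and multiplies it by $e^{-a}$. It outputs the sum over the frames, which never exceeds $X$.

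\emph{The distortion.} Fix a pattern and $\tau$. For each frame let $\Lambda^{a,b}=\min(\max(\Lambda,a),b)$, and let $A^{a,b}$ be the point $\alpha_l$ with $lR=\Lambda^{a,b}-a$. The delivered variables of the frame have total size $\E A^{a,b}$. Hence
\[
\bar D=1-\sum_{[a,b]}e^{-a}\mu(\E A^{a,b}),
\]
where $\mu$ is that of the frame. By \eqref{eq:b1} and then \eqref{eq:b2},
\[
\mu(\E A^{a,b})-\E\mu(A^{a,b})\ge\tfrac14e^{-t}q^2\var A^{a,b}\ge\tfrac14e^{-5t_0}\var\Lambda^{a,b}.
\]
In each lane, the completed frames telescope and at most one frame is partly filled. So \eqref{eq:b3} gives $1-\sum e^{-a}\mu(A^{a,b})=e^{-\Lambda}(1+O(t_0^3))$. A frame with $\var\Lambda^{a,b}>0$ has $a\le\bar R+KR$. Therefore
\begin{equation}\label{eq:Dexp}
e^{\bar R}\bar D\le\big(1+O(t_0^3)\big)\E e^{R\xi}-\tfrac14e^{-5t_0-KR}\sum_{[a,b]}\var\Lambda^{a,b}.
\end{equation}

Now average over $\tau$. Let $\Lambda'$ be an independent copy of $\Lambda$. Given both, a frame endpoint lies strictly between them with probability at most $|\Lambda-\Lambda'|/t_0$. The average of the sum in \eqref{eq:Dexp} is thus at least
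\[
\tfrac12\E\big[(\Lambda-\Lambda')^2(1-|\Lambda-\Lambda'|/t_0)\big]=\var\Lambda-O(R^2/Q),
\]
by \eqref{eq:cx} with $\varphi(x)=|x|^3$. Likewise, \eqref{eq:cx} with $\varphi(x)=|x|^3e^{R|x|}$ gives $\E e^{R\xi}=1+\frac12\var\Lambda+O(R^3)$. For the averaged distortion we conclude that
\[
\bar R-R_X(\bar D)\le e^{\bar R}\bar D-1\le\tfrac14\var\Lambda+O(t_0^3+R^2/Q)\le\tfrac14K(K-1)R^2+O(R^{9/4}),
\]
uniformly in the pattern and in $M$.\hfill\IEEEQED

\end{document}
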